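\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[A period two solution from a rotating pendulum]
{A period two solution of a delay logistic equation from a rotating pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakata's theorem that the equation
\[
\frac{d}{dt}x(t)=rx(t)\left(1-\int_{0}^{1}x(t-s)ds\right)
\]
has a nonconstant solution of period two for every $r>\frac{\pi^{2}}{2}$.
The solution is the kinetic energy of a pendulum that makes one revolution
in time two, divided by its mean value, and $r$ is that mean value. This
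yields the formula $x(t)=\frac{K}{E}\dn^{2}(Kt,k)$ with $r=2KE$. Nothing
about elliptic functions or integrals is used beyond their definitions.
\end{abstract}

\maketitle

\section{Introduction}

Periodic solutions of the delay differential equation
\begin{equation}
\frac{d}{dt}z(t)=f(z(t-1))\label{eq:discrete}
\end{equation}
are classically obtained either from fixed point theorems
\cite{Jones,Nussbaum} or, when $f$ is odd, from a planar system of ordinary
differential equations, as discovered by Kaplan and Yorke \cite{KY}. For odd
nonlinearities both methods have been carried over to distributed delays, see
\cite{Kennedy,Nakata2021,Nakata2022}, and \cite{HeLiu} for recent work on
systems.

This paper concerns the logistic equation with distributed delay
\begin{equation}
\frac{d}{dt}x(t)=rx(t)\left(1-\int_{0}^{1}x(t-s)ds\right),\qquad r>0.
\label{eq:dde}
\end{equation}
In the variable $z=\ln x$ its nonlinearity is $r(1-e^{z})$, which is not odd,
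so those results do not apply directly. Nakata \cite{Nakata2018} nevertheless
found a solution of period two for every $r>\frac{\pi^{2}}{2}$. He reduces a
four-dimensional system to the Duffing equation, integrates the known elliptic
solution of that equation, and then solves two transcendental conditions for
two unknown initial values. The shortest proof that we know of is his later
one \cite[Section 5.2]{Nakata2022}. It starts from the oscillator
$w''=-2c\sinh w$, but it too solves the oscillator by elliptic functions and
matches two conditions, and its last step is quoted from
\cite[Lemma 6]{Nakata2018}.

We give a direct proof of the theorem, with a simpler formula for the
solution. For $0\leq k<1$ let
\[
h(\theta)=\sqrt{1-k^{2}\sin^{2}\theta},\qquad
K=K(k)=\int_{0}^{\frac{\pi}{2}}\frac{d\theta}{h(\theta)},\qquad
E=E(k)=\int_{0}^{\frac{\pi}{2}}h(\theta)d\theta.
\]
The definition of the Jacobi function $\dn$ is recalled in Section 3.

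\begin{thm}\label{thm:main}
For every $r>\frac{\pi^{2}}{2}$ the equation \eqref{eq:dde} has a positive
solution of minimal period $2$ such that
\begin{equation}
x(t)x(t-1)=\mathrm{Const},\qquad\int_{0}^{2}x(t-s)ds=2,\qquad t\in\mathbb{R}.
\label{eq:identities}
\end{equation}
It is given by
\begin{equation}
x(t)=\frac{K}{E}\dn^{2}(Kt,k),\label{eq:formula}
\end{equation}
where $k\in(0,1)$ is the unique root of $2K(k)E(k)=r$.
\end{thm}

Two observations make the proof short. First, for the unknown $X=rx$ the
parameter $r$ is only a constant of integration, so it can be read off at the
end and there are no conditions to match. Second, the kinetic energy of a
rotating pendulum satisfies the ordinary differential equation required of
$X$. The tools are calculus and uniqueness for initial value problems, and no
result of the papers above is assumed.

Section 2 replaces \eqref{eq:dde} by a boundary value problem that does not
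contain $r$. Section 3 solves that problem with the pendulum. Section 4 shows
that every $r>\frac{\pi^{2}}{2}$ occurs, which completes the proof. Section 5
discusses the threshold and the classical background. The Appendix, which is
not needed for Theorem \ref{thm:main}, converts \eqref{eq:formula} into the
expression in \cite[Theorem 8]{Nakata2018}.

\section{Preliminary}

The ordinary differential equation below is, after scaling, the one derived in
\cite{Nakata2018,Nakata2022}. Producing the delay from an odd symmetry is the
idea of Kaplan and Yorke \cite{KY}.

\begin{prop}\label{prop:reduction}
Let $c>0$ and let $X:\mathbb{R}\to(0,\infty)$ be a $C^{2}$ function with
\begin{subequations}\label{eq:bvp}
\begin{gather}
(\ln X)''=\frac{c^{2}}{X}-X,\label{eq:ode}\\
X'(0)=X'(1)=0,\qquad X(0)X(1)=c^{2}.\label{eq:bc}
\end{gather}
\end{subequations}
Put $r=\int_{0}^{1}X(t)dt$. Then $x=X/r$ solves \eqref{eq:dde}, has period
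$2$, and satisfies \eqref{eq:identities}.
\end{prop}

\begin{proof}
The function $w=\ln(X/c)$ solves $w''=-2c\sinh w$. So do $w(t+1)$ and $-w(t)$,
and by \eqref{eq:bc} these two have the same value and derivative at $t=0$.
Hence they coincide, that is,
\begin{equation}
X(t)X(t-1)=c^{2},\qquad t\in\mathbb{R}.\label{eq:product}
\end{equation}
In particular $X$ has period $2$. Now \eqref{eq:ode} reads
$(\ln X)''(t)=X(t-1)-X(t)$, which says that
\[
\frac{X'(t)}{X(t)}+\int_{t-1}^{t}X(s)ds
\]
is constant. Its value at $t=1$ is $r$. Substituting $X=rx$ gives
\eqref{eq:dde}. Finally, by \eqref{eq:product} and \eqref{eq:dde},
\[
0=\frac{x'(t)}{x(t)}+\frac{x'(t-1)}{x(t-1)}
=r\left(2-\int_{0}^{2}x(t-s)ds\right).\qedhere
\]
\end{proof}

\section{An integrable ordinary differential equation}

Fix $k\in(0,1)$. The map $\theta\mapsto\int_{0}^{\theta}d\psi/h(\psi)$ is an
odd increasing diffeomorphism of $\mathbb{R}$. By definition, its inverse is
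the amplitude $\am(\cdot,k)$, and $\dn(u,k)=h(\am(u,k))$. Thus the angle
$\varphi(t)=2\am(Kt,k)$ satisfies
\begin{equation}
\varphi'=2Kh(\varphi/2)>0,\qquad\varphi(0)=0,\qquad\varphi(1)=\pi.
\label{eq:phi}
\end{equation}

\begin{prop}\label{prop:pendulum}
The kinetic energy
\begin{equation}
X(t)=\tfrac{1}{2}\varphi'(t)^{2}=2K^{2}\dn^{2}(Kt,k)\label{eq:X}
\end{equation}
satisfies \eqref{eq:bvp} with $c=2K^{2}\sqrt{1-k^{2}}$. It is strictly
decreasing on $[0,1]$, and $\int_{0}^{1}X(t)dt=2KE$.
\end{prop}

\begin{proof}
Let $m=K^{2}(2-k^{2})$ and $g=K^{2}k^{2}$, so that $m^{2}-g^{2}=c^{2}$. By
\eqref{eq:phi} and the half-angle formula,
\begin{equation}
X=\tfrac{1}{2}(\varphi')^{2}=m+g\cos\varphi.\label{eq:energy}
\end{equation}
On $[0,1]$ the angle $\varphi$ increases from $0$ to $\pi$. So $X$ strictly
decreases from $m+g$ to $m-g$, with zero derivative at both ends. This proves
\eqref{eq:bc}.

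Differentiating \eqref{eq:energy} gives the pendulum equation
$\varphi''=-g\sin\varphi$. Hence
\[
(\ln X)'=-\frac{2g\sin\varphi}{\varphi'},\qquad
(\ln X)''=-2g\cos\varphi-\frac{g^{2}\sin^{2}\varphi}{X},
\]
and therefore
\[
X\bigl((\ln X)''+X\bigr)
=(m+g\cos\varphi)(m-g\cos\varphi)-g^{2}\sin^{2}\varphi=m^{2}-g^{2}=c^{2}.
\]
This is \eqref{eq:ode}. Lastly, the substitution $\theta=\varphi(t)/2$ gives
\[
\int_{0}^{1}X\,dt=K\int_{0}^{1}h(\varphi/2)\,\varphi'\,dt
=2K\int_{0}^{\frac{\pi}{2}}h(\theta)d\theta=2KE.\qedhere
\]
\end{proof}

\section{Periodic solution of period $2$}

Each $k\in(0,1)$ now gives a solution of \eqref{eq:dde} with $r=2KE$. It
remains to find the range of this product.

\begin{lem}\label{lem:range}
The function $k\mapsto2K(k)E(k)$ is an increasing bijection from $(0,1)$ onto
$(\frac{\pi^{2}}{2},\infty)$.
\end{lem}

\begin{proof}
The function is continuous on $[0,1)$ and equals $\frac{\pi^{2}}{2}$ at $k=0$.
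As $k\uparrow1$, $h(\theta)$ decreases to $\cos\theta$ on $[0,\frac{\pi}{2}]$.
Hence $E\geq1$, and $K\to\int_{0}^{\pi/2}d\theta/\cos\theta=\infty$ by
monotone convergence. So every value above $\frac{\pi^{2}}{2}$ is attained.

Monotonicity is needed only for the uniqueness of $k$. With
$q=h(\theta)/h(\psi)$ we have
\[
2KE=\int_{0}^{\frac{\pi}{2}}\!\int_{0}^{\frac{\pi}{2}}
\Bigl(q+\frac{1}{q}\Bigr)d\theta\,d\psi,\qquad
\Bigl(q+\frac{1}{q}\Bigr)^{2}
=4+\frac{k^{4}(\sin^{2}\theta-\sin^{2}\psi)^{2}}{h(\theta)^{2}h(\psi)^{2}},
\]
and the last expression strictly increases with $k$ when $\theta\neq\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:range} there is a unique $k\in(0,1)$ with $2KE=r$. Let $X$
be given by \eqref{eq:X}. Then $x=X/r$ is the function \eqref{eq:formula}. By
Propositions \ref{prop:reduction} and \ref{prop:pendulum} it is a positive
solution of \eqref{eq:dde} of period $2$ that satisfies \eqref{eq:identities}.
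It strictly decreases on $[0,1]$, and so by \eqref{eq:product} it strictly
increases on $[1,2]$. Thus the period $2$ is minimal.
\end{proof}

The further properties listed in \cite[Section 4]{Nakata2018} can be read from
\eqref{eq:formula}. The solution is even, because $\varphi$ is odd. Its
maximum and minimum are
\[
a=x(0)=\frac{K}{E},\qquad b=x(1)=(1-k^{2})\frac{K}{E}.
\]
As $r\to\infty$ we have $k\to1$, and $\sqrt{1-k^{2}}\,K\to0$ by dominated
convergence, since $\sqrt{1-k^{2}}\leq h$. Because $1\leq E\leq\frac{\pi}{2}$,
it follows that $a\to\infty$, $ab\to0$ and $b\to0$.

\section{Discussion}

The pendulum explains the threshold without a characteristic equation. It
turns through the angle $\pi$ in unit time, so by the Cauchy--Schwarz
inequality
\[
r=\frac{1}{2}\int_{0}^{1}\varphi'(t)^{2}dt
\geq\frac{1}{2}\left(\int_{0}^{1}\varphi'(t)dt\right)^{2}=\frac{\pi^{2}}{2}.
\]
Equality means uniform rotation, which is the gravity-free case $k=0$ and
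corresponds to the equilibrium $x=1$.

Several of the facts derived above are classical. The angular velocity of a
rotating pendulum is well known to be a multiple of $\dn$, and for the
function \eqref{eq:X} the relation \eqref{eq:product} is the quarter-period
formula $\dn(u)\dn(u-K)=\sqrt{1-k^{2}}$, see \cite{Byrd}. The double integral
in Lemma \ref{lem:range} is the symmetrization familiar from Chebyshev's
integral inequality. Moreover, $X$ satisfies
$2(\ln X)''(t)=X(t+1)-2X(t)+X(t-1)$, the equation for travelling waves of the
Toda lattice, and \eqref{eq:X} is a special case of Toda's $\dn^{2}$ wave
\cite{Toda}. A swinging pendulum appears in \cite{Nakata2021,Nakata2022},
where it solves a different delay equation, with a sine nonlinearity.

The existence theorem and the solution itself are due to Nakata. What we have
not found in the literature is the proof by the rotating pendulum and the
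resulting description \eqref{eq:formula} with $r=2KE$. The argument does not
address the stability of the solution or the existence of solutions of other
periods.

\appendix

\section{Appendix}

We deduce the formula of \cite[Theorem 8]{Nakata2018} from ours. The passage
between them is Landen's transformation \cite{Byrd}, and we prove what is
needed from \eqref{eq:ode}. Keep $k$, $K=K(k)$, $c$ and $X$ as in Section 3,
and set
\[
\ell=\frac{1-\sqrt{1-k^{2}}}{1+\sqrt{1-k^{2}}},\qquad
\beta=\frac{2K}{1+\ell},\qquad\text{so that}\quad
c=\frac{\beta^{2}}{2}(1-\ell^{2}).
\]
Below, $\sn=\sin\am$, $\cn=\cos\am$ and $\dn$ have modulus $\ell$. The chain
rule gives $\sn'=\cn\dn$, $\cn'=-\sn\dn$ and $\dn'=-\ell^{2}\sn\cn$. The
functions $f_{\pm}=\dn\pm\ell\cn$ have positive sum and product $1-\ell^{2}$,
so they are positive, and $f_{+}'=-\ell f_{+}\sn$. For
$Y(t)=\frac{\beta^{2}}{2}f_{+}(\beta t)^{2}$ we obtain
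$(\ln Y)'=-2\beta\ell\sn(\beta t)$ and
\[
(\ln Y)''=-2\beta^{2}\ell\cn(\beta t)\dn(\beta t)
=\frac{\beta^{2}}{2}\left(f_{-}(\beta t)^{2}-f_{+}(\beta t)^{2}\right)
=\frac{c^{2}}{Y}-Y.
\]
Since $Y(0)=2K^{2}=X(0)$ and $Y'(0)=0=X'(0)$, uniqueness gives $Y=X$. The
first positive zeros of $X'$ and $Y'$ are $1$ and $2K(\ell)/\beta$, so
$\beta=2K(\ell)$.

Next, $f_{+}^{2}=2\dn^{2}-(1-\ell^{2})+2\ell\sn'$, and the substitution
$\theta=\am u$ gives $\int_{0}^{2K(\ell)}\dn^{2}u\,du=2E(\ell)$. Therefore
\begin{equation}
r=\int_{0}^{1}Y(t)dt=K(\ell)\int_{0}^{2K(\ell)}f_{+}(u)^{2}du
=2K(\ell)\left(2E(\ell)-(1-\ell^{2})K(\ell)\right),\label{eq:L}
\end{equation}
and
\[
x(t)=\frac{Y(t)}{r}
=\frac{K(\ell)\bigl(\dn(2K(\ell)t,\ell)+\ell\cn(2K(\ell)t,\ell)\bigr)^{2}}
{2E(\ell)-(1-\ell^{2})K(\ell)}.
\]
This is the expression in \cite{Nakata2018}, where our $\ell$ is called $k$.
As $k\mapsto\ell$ is an increasing bijection of $(0,1)$, Lemma \ref{lem:range}
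also shows that \eqref{eq:L} has a root $\ell\in(0,1)$ exactly when
$r>\frac{\pi^{2}}{2}$, and that this root is unique.

\end{document}
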